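# Sparse domination by greedy selection: a short proof of the Hänninen–Hytönen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hänninen and Hytönen proved that every Banach space valued Calderón–Zygmund operator is pointwise dominated by a series of positive dyadic shifts. We give a short proof of this theorem, in the stronger form in which only shifts of complexity zero occur. To each dyadic cube we attach a good subset filling at least half of it. We go through the cubes from large to small, and keep a cube if its good set misses the good sets of the cubes already kept. The resulting family is sparse by definition, and a finite induction shows that it dominates the operator. Beyond the classical weak (1,1) inequality, the proof needs no median, Calderón–Zygmund decomposition, packing estimate or infinite iteration.

## 1. Introduction

### 1.1. The theorem

Let $(X,\|\cdot\|)$ be any Banach space. Write $L^\infty_c$ for the strongly measurable, bounded, compactly supported functions $\mathbb R^d\to X$.

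A *Calderón–Zygmund operator* is a linear operator $T$, bounded on $L^q(\mathbb R^d;X)$ for some $1<q<\infty$, such that
$$
Tg(x)=\int K(x,z)g(z)\,dz\qquad\text{for } g\in L^\infty_c \text{ and a.e. } x\notin\operatorname{supp} g .
$$
The kernel takes values in the bounded operators on $X$. For some $0<\alpha\le1$ it satisfies the size and smoothness conditions
$$
\|K(x,z)\|\le \frac{C_K}{|x-z|^d},
$$
$$
\|K(x,z)-K(y,z)\|+\|K(z,x)-K(z,y)\|\le C_K\frac{|x-y|^\alpha}{|y-z|^{d+\alpha}}
\quad\text{if } |x-y|<\tfrac12|y-z| .
$$
The letters $C,C_0,C_1$ denote constants depending only on $d,q,\alpha,C_K$ and the norm of $T$ on $L^q$.

Cubes are half-open, with sides parallel to the axes. A cube $Q$ has side length $\ell(Q)$ and concentric triple $3Q$. The family $\mathcal D(Q)$ consists of $Q$ and all cubes obtained from it by repeated bisection. We put
$$
\langle g\rangle_Q=\frac1{|Q|}\int_Q\|g\|,\qquad Mg(x)=\sup_{Q\ni x}\langle g\rangle_Q ,
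$$
where the supremum is over all cubes containing $x$. A family $\mathcal S$ of cubes is *$\nu$-sparse* if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge\nu|Q|$. In [HH] such a family is called pairwise nearly disjoint.

For $u\in\{0,\frac13,\frac23\}^d$, consider the dyadic system
$$
\mathcal D^u=\{2^{-j}([0,1)^d+m+(-1)^ju): j\in\mathbb Z,\ m\in\mathbb Z^d\}.
$$
The $k$th ancestor of $Q\in\mathcal D^u$ is denoted by $Q^{(k)}$. The main theorem of [HH] is the following.

**Theorem A** (Hänninen–Hytönen). *Let $T$ be a Calderón–Zygmund operator, and let $f\in L_c^\infty$ be supported in a cube $Q^0$. There are $\nu$-sparse families $\mathcal S^u_k\subset\mathcal D^u$, with $\nu=\frac12 6^{-d}$, such that almost everywhere*
$$
1_{Q^0}\|Tf\|\le C\sum_{u\in\{0,\frac13,\frac23\}^d}\ \sum_{k=0}^\infty 2^{-\alpha k}\sum_{Q\in\mathcal S^u_k}\langle f\rangle_{Q^{(k)}}1_Q .
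$$

We prove the following statement. It gives Theorem A with all terms $k\ge1$ absent.

**Theorem 1.** *Under the same hypotheses, there is a $\frac12$-sparse family $\mathcal S\subset\mathcal D(Q^0)$ such that*
$$
\|Tf(x)\|\le C\sum_{R\in\mathcal S}\langle f\rangle_{3R}\,1_R(x)\qquad\text{for a.e. }x\in Q^0 .
$$

### 1.2. Previous proofs

The scalar $A_2$ theorem is due to Hytönen [H]. The scalar case of Theorem A is due to Hytönen, Lacey and Pérez [HLP] and to Lerner [L2], and rests on Lerner's local oscillation formula [L1]. Hänninen and Hytönen proved Theorem A by introducing a Banach space valued median and extending that formula.

In the scalar case, Conde-Alonso and Rey [CR] and Lerner and Nazarov [LN] removed the terms $k\geq 1$. Lacey [La] found a recursive proof that avoids the oscillation formula and covers Dini kernels. It was simplified by Lerner [L3], and again by Lerner and Ombrosi [LO]. Lorist [Lo] extended the last argument to Banach space valued operators, and [LLO] gives an abstract version.

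The simplest previous proof I know is that of Lerner and Ombrosi [LO, Theorem 2.2], which applies to Theorem 1 once absolute values are replaced by norms. The recursive scheme of [L3, LO] remains the one used in recent work; see [CLR, Section 3] and [L4, Lemma 3.2].

### 1.3. What is new

The statement of Theorem 1 is known. The contribution is its proof.

The earlier arguments select stopping cubes and then prove, by estimates of measure, that the selected family is sparse. In [LO], a further estimate of measure finds a point that is good both for a stopping cube and for its predecessor.

We replace this construction by one observation. Attach a good set to every dyadic cube, and choose greedily a maximal pairwise disjoint family of these sets. **Disjointness is sparseness, and maximality supplies the common good points.** Neither fact requires an estimate. Section 5 compares the two proofs step by step.

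Several ingredients are borrowed. The good sets, and the idea of evaluating at a point that is good for two cubes, come from [LO]. Linking two cubes whose good sets intersect appears, inside a stopping-time proof of the oscillation formula, in [LN, Section 10]. The selection rule is that of Vitali's covering lemma, applied to the good sets. A different greedy extraction of sparse families, for maximal functions, is used in [CLR, Section 1].

## 2. Two classical estimates

The first is the weak (1,1) inequality for $M$ and $T$, which is also the starting point in [HH] and [LO]:
$$
|\{\|Tg\|+Mg>t\}|\le \frac{C_0}{t}\int\|g\|\qquad(g\in L^\infty_c,\ t>0). \tag{W}
$$
For $M$ this is the Hardy–Littlewood theorem. For vector-valued $T$ it goes back to [BCP], and the textbook proof is recalled in the appendix.

The second is the usual kernel estimate. *If $Q$ is a dyadic child of a cube $P$, and $x\in Q$, $y\in P$, $g\in L^\infty_c$, then*
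$$
\Big\|\int_{(3Q)^c}K(x,z)g(z)\,dz-\int_{(3P)^c}K(y,z)g(z)\,dz\Big\|\le C_1Mg(y). \tag{K}
$$

*Proof of (K).* Let $\ell=\ell(P)$. The difference equals
$$
\int_{3P\setminus3Q}K(x,z)g(z)\,dz+\int_{(3P)^c}\big(K(x,z)-K(y,z)\big)g(z)\,dz .
$$
In the first integral $|x-z|\ge\ell/2$, so its norm is at most $C\langle g\rangle_{3P}\le CMg(y)$. For the second we use
$$
\|K(x,z)-K(y,z)\|\le \frac{C\ell^\alpha}{|y-z|^{d+\alpha}}\qquad(x,y\in P,\ z\notin3P). \tag{1}
$$
This follows from the smoothness condition if $|y-z|>2\sqrt d\,\ell$. Otherwise it follows from the size condition, since $|x-z|,|y-z|\ge\ell$. By (1), the annulus $2^j\ell\le|y-z|<2^{j+1}\ell$ contributes at most $C2^{-j\alpha}Mg(y)$. Sum over $j\ge0$. ∎

## 3. Proof of Theorem 1

For $Q\in\mathcal D=\mathcal D(Q^0)$, put $f_Q=f1_{3Q}$ and $a_Q=\langle f\rangle_{3Q}$. If $Q\subseteq R$ are in $\mathcal D$, then
$$
Tf_R(x)-Tf_Q(x)=\int_{(3Q)^c}K(x,z)f_R(z)\,dz \tag{2}
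$$
for a.e. $x\in Q$. Since $\mathcal D$ is countable, we may discard one null set and assume that (2) holds at every remaining point of $Q$, for every such pair.

**Selection.** Let $A=2\cdot3^dC_0$, and define the *good set*
$$
G_Q=\{y\in Q:\ \|Tf_Q(y)\|+Mf_Q(y)\le Aa_Q\}.
$$
By (W), $|G_Q|\ge\frac12|Q|$. (If $a_Q=0$, then $G_Q$ has full measure.)

List the cubes of $\mathcal D$ in order of non-increasing size. *Keep a cube if its good set is disjoint from the good sets of all cubes kept before it.* The family $\mathcal S$ of kept cubes is $\frac12$-sparse by definition. Moreover,
$$
\text{for every }P\in\mathcal D\text{ there are }R\in\mathcal S\text{ with }R\supseteq P\text{ and a point }y\in G_P\cap G_R. \tag{3}
$$
Indeed, if $P$ was kept, take $R=P$. If not, $G_P$ meets $G_R$ for a kept cube $R$ at least as large as $P$, and then $R\supseteq P$. For $P,R,y$ as in (3) we have $y\in3P\subseteq3R$, so
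$$
a_P\le Mf_R(y)\le Aa_R . \tag{4}
$$

**Induction.** Let $B=A+A^2+C_1A$. We claim that
$$
\|Tf(x)-Tf_Q(x)\|\le B\sum_{R\in\mathcal S,\ R\supsetneq Q}a_R\qquad(x\in Q\in\mathcal D). \tag{5}
$$
For $Q=Q^0$ the left side is zero. Let $Q\ne Q^0$, and assume (5) for all larger cubes. Apply (3) to the parent $P$ of $Q$ to obtain $R$ and $y$. Use (2) and (K) with $g=f_R$, then $y\in G_P\cap G_R$, and then (4):
$$
\begin{aligned}
\|Tf_R(x)-Tf_Q(x)\|&\le\|Tf_R(y)-Tf_P(y)\|+C_1Mf_R(y)\\
&\le Aa_R+Aa_P+C_1Aa_R\ \le\ Ba_R .
\end{aligned}
$$
Since $R\in\mathcal S$ and $R\supsetneq Q$, adding (5) for $R$ gives (5) for $Q$.

**Conclusion.** The set $Q^0\setminus\bigcup_{Q\in\mathcal D}G_Q$ fills at most half of each cube of $\mathcal D$, so it is null by Lebesgue's density theorem. Thus almost every $x\in Q^0$ lies in some $G_Q$. By (3) and (4), there is $R\in\mathcal S$ containing $Q$ with
$$
\|Tf_Q(x)\|\le Aa_Q\le A^2a_R .
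$$
Adding (5) gives $\|Tf(x)\|\le(A^2+B)\sum_{R\in\mathcal S}a_R1_R(x)$. ∎

## 4. Theorem A and the weighted bound

Both deductions in this section are standard. We include them for completeness.

### Proof of Theorem A

Enlarging $Q^0$ only strengthens the assertion, so assume that $6\ell(Q^0)$ is a power of $2$. Let $\mathcal S$ be given by Theorem 1. Fix $Q\in\mathcal S$ and put $L=6\ell(Q)$.

In dimension one, the endpoints of the intervals of length $L$ in $\mathcal D^0$, $\mathcal D^{1/3}$ and $\mathcal D^{2/3}$ form three disjoint sets whose union is $\frac L3\mathbb Z$. An interval of length $L/2$ contains at most two points of $\frac L3\mathbb Z$. It therefore lies in an interval of length $L$ from one of the three systems. Applying this in each coordinate, we find $u(Q)$ and $Q^*\in\mathcal D^{u(Q)}$ such that
$$
3Q\subset Q^*,\qquad \ell(Q^*)=6\ell(Q),\qquad\text{and hence}\qquad\langle f\rangle_{3Q}1_Q\le2^d\langle f\rangle_{Q^*}1_{Q^*}.
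$$

Put $\mathcal S_0^u=\{Q^*:Q\in\mathcal S,\ u(Q)=u\}$, and $\mathcal S^u_k=\varnothing$ for $k\ge1$. For each $R\in\mathcal S_0^u$, choose one $Q\in\mathcal S$ with $Q^*=R$ and set $E_R=G_Q$. These sets show that $\mathcal S_0^u$ is $\frac126^{-d}$-sparse.

The cubes $Q$ with a given $Q^*=R$ are disjoint subsets of $R$ of measure $6^{-d}|R|$, so there are at most $6^d$ of them. Theorem 1 now gives
$$
1_{Q^0}\|Tf\|\le 12^dC\sum_u\sum_{R\in\mathcal S_0^u}\langle f\rangle_R1_R\qquad\text{a.e.} \tag{6}
$$
This proves Theorem A. ∎

### The $A_p$ theorem

Let $1<p<\infty$ and $p'=p/(p-1)$. For a weight $w$, put $\sigma=w^{-1/(p-1)}$ and $[w]_{A_p}=\sup_Q\langle w\rangle_Q\langle\sigma\rangle_Q^{p-1}$.

**Corollary 2** ([HH]). *If $[w]_{A_p}<\infty$, then*
$$
\|Tf\|_{L^p(w;X)}\le C_{T,d,p}\,[w]_{A_p}^{\max\{1,1/(p-1)\}}\|f\|_{L^p(w;X)}\qquad(f\in L_c^\infty).
$$
*By density, $T$ extends to $L^p(w;X)$ with the same bound.*

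*Proof.* We follow Cruz-Uribe, Martell and Pérez [CMP] and Moen [M]. By (6) and monotone convergence as $Q^0$ increases to $\mathbb R^d$, it suffices to bound the scalar operator $\mathcal Ah=\sum_{R\in\mathcal F}\langle h\rangle_R1_R$ for a $\nu$-sparse family $\mathcal F\subset\mathcal D^u$.

Put $W=[w]_{A_p}^{1/p}$ and $\beta=\max\{p/p',p'/p\}$. For $R\in\mathcal F$, let $s=\sigma(R)/\sigma(E_R)\ge1$ and $t=w(R)/w(E_R)\ge1$. The definition of $W$ and Hölder's inequality give
$$
w(R)^{1/p}\sigma(R)^{1/p'}\le W|R|\le\frac W\nu|E_R|\le\frac W\nu\, w(E_R)^{1/p}\sigma(E_R)^{1/p'} .
$$
Hence $s^{1/p}t^{1/p'}\le(s^{1/p'}t^{1/p})^\beta\le(W/\nu)^\beta$, and so
$$
\frac{\sigma(R)w(R)}{|R|}\le W\sigma(R)^{1/p}w(R)^{1/p'}\le\nu^{-\beta}W^{1+\beta}\sigma(E_R)^{1/p}w(E_R)^{1/p'} .
$$

Write $\langle\cdot\rangle^\mu_R$ for averages with respect to a weight $\mu$, and $M_\mu$ for the corresponding maximal operator over $\mathcal D^u$. By Doob's inequality, $M_\mu$ has norm at most $r'$ on $L^r(\mu)$ for $1<r<\infty$. For $\varphi,\psi\ge0$, Hölder's inequality and the disjointness of the sets $E_R$ give
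$$
\begin{aligned}
\int\mathcal A(\varphi\sigma)\,\psi w
&=\sum_{R\in\mathcal F}\langle\varphi\rangle^\sigma_R\langle\psi\rangle^w_R\frac{\sigma(R)w(R)}{|R|}\\
&\le\nu^{-\beta}W^{1+\beta}\|M_\sigma\varphi\|_{L^p(\sigma)}\|M_w\psi\|_{L^{p'}(w)}\\
&\le pp'\nu^{-\beta}W^{1+\beta}\|\varphi\|_{L^p(\sigma)}\|\psi\|_{L^{p'}(w)} .
\end{aligned}
$$
Since $\|\varphi\|_{L^p(\sigma)}=\|\varphi\sigma\|_{L^p(w)}$ and $(1+\beta)/p=\max\{1,1/(p-1)\}$, duality finishes the proof. ∎

## 5. Comparison and remarks

The proof in Section 3 and the proof of [LO, Theorem 2.2] both use (W), a kernel estimate, Lebesgue's density theorem, and the triangle inequality at a common good point. Either one needs the change of dyadic systems in Section 4 to reach the form of Theorem A. The table lists the remaining work. In it, $\Omega$ is the complement of the good set in the current cube $Q$.

| Task | Lerner–Ombrosi | Section 3 |
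|---|---|---|
| Choose cubes | Arrange $\lvert\Omega\rvert\le2^{-d-2}\lvert Q\rvert$. Take the Calderón–Zygmund cubes $P_j$ of $1_\Omega$ at height $2^{-d-1}$, with two-sided density bounds. | Keep a cube if its good set misses those already kept. |
| Find a common good point | Compare the upper density bound with a second use of (W) in each $P_j$. | Part of the selection rule. |
| Prove sparseness | Deduce $\sum_j\lvert P_j\rvert\le\frac12\lvert Q\rvert$ from the lower density bound, and build disjoint sets from successive generations. | Part of the selection rule. |
| Sum the estimates | Iterate a recursive inequality through infinitely many generations, whose measures tend to zero. | The finite induction (5). |

The three remarks below follow from the same proof.

**Small good sets suffice.** The number $\frac12$ plays no role. Suppose that for some $A$ and some $\nu>0$ we have $|G_Q|\ge\nu|Q|$ for all $Q\in\mathcal D$. Then Section 3 produces a $\nu$-sparse family, with the same constant $A^2+B$. By (W), any $\nu<1$ can be reached by increasing $A$.

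The argument works equally well when $\nu$ is tiny. In that case the stopping construction in the table cannot start, since $\Omega$ may fill most of $Q$. So its density and packing estimates are not implicit in our proof. On the other hand, we use the size condition on $K$ to pass from a cube to its parent. This condition is a hypothesis of Theorem A, but [LO] does not need it once (W) is assumed.

**Dini kernels.** Section 3 uses only (W), (K) and (2). These remain true if $(|x-y|/|y-z|)^\alpha$ in the smoothness condition is replaced by $\omega(|x-y|/|y-z|)$, where $\omega$ is nondecreasing and $\sum_{j\ge1}\omega(2^{-j})<\infty$. Only the sums over annuli change. Thus Theorem 1 holds for the kernels considered in [La].

**Maximal truncations.** Inequality (5) also gives the known sparse bound [La] for
$$
\sup_{\varepsilon>0}\Big\|\int_{|x-z|>\varepsilon}K(x,z)f(z)\,dz\Big\|
$$
on $Q^0$, without Cotlar's inequality. Given $x$ and $\varepsilon$, let $Q\in\mathcal D$ be the smallest cube containing $x$ with $\ell(Q)\ge\varepsilon$, or let $Q=Q^0$ if there is none. Then $\varepsilon>\ell(Q)/2$. By (2) and the size condition, the truncated integral differs from $Tf(x)-Tf_Q(x)$ by at most $Ca_Q$ in norm. Now apply (3), (4) and (5).

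## Appendix: the weak (1,1) inequality for $T$

This is the classical Calderón–Zygmund argument. Let $g\in L_c^\infty$ and $t>0$. Let $P_j$ be the maximal standard dyadic cubes with $\langle g\rangle_{P_j}>t$, and put
$$
b_j=\Big(g-\frac1{|P_j|}\int_{P_j}g\Big)1_{P_j},\qquad b=\sum_jb_j,\qquad h=g-b,\qquad U=\bigcup_j3P_j .
$$
Then $\|h\|\le2^dt$ a.e., and
$$
\|h\|_{L^1}\le\|g\|_{L^1},\qquad \sum_j\|b_j\|_{L^1}\le2\|g\|_{L^1},\qquad |U|\le3^dt^{-1}\|g\|_{L^1}.
$$
Chebyshev's inequality and the $L^q$ bound give
$$
|\{\|Th\|>t/2\}|\le Ct^{-q}\|h\|_{L^q}^q\le Ct^{-1}\|g\|_{L^1}.
$$

Let $z_j$ be the centre of $P_j$. Since $\int b_j=0$, estimate (1) for the kernel $(x,z)\mapsto K(z,x)$ gives
$$
\int_{(3P_j)^c}\|Tb_j\|\le\int_{P_j}\int_{(3P_j)^c}\|K(x,z)-K(x,z_j)\|\,dx\,\|b_j(z)\|\,dz\le C\|b_j\|_{L^1}.
$$
The $b_j$ are uniformly bounded and live on disjoint cubes of finite total measure, so $\sum_j b_j$ converges in $L^q$. Hence $\|Tb\|\le\sum_j\|Tb_j\|$ a.e., and
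$$
|\{\|Tb\|>t/2\}|\le|U|+\frac2t\sum_j\int_{(3P_j)^c}\|Tb_j\|\le Ct^{-1}\|g\|_{L^1}.
$$
Thus $|\{\|Tg\|>t\}|\le Ct^{-1}\|g\|_{L^1}$. Together with the Hardy–Littlewood inequality, this proves (W). ∎

## References

[BCP] A. Benedek, A. P. Calderón and R. Panzone, Convolution operators on Banach space valued functions, *Proc. Nat. Acad. Sci. USA* 48 (1962), 356–365.

[CLR] J. M. Conde-Alonso, E. Lorist and G. Rey, Cancellative sparse domination, arXiv:2603.08446.

[CMP] D. Cruz-Uribe, J. M. Martell and C. Pérez, Sharp weighted estimates for classical operators, *Adv. Math.* 229 (2012), 408–441.

[CR] J. M. Conde-Alonso and G. Rey, A pointwise estimate for positive dyadic shifts and some applications, *Math. Ann.* 365 (2016), 1111–1135.

[H] T. P. Hytönen, The sharp weighted bound for general Calderón–Zygmund operators, *Ann. of Math.* 175 (2012), 1473–1506.

[HH] T. S. Hänninen and T. P. Hytönen, The $A_2$ theorem and the local oscillation decomposition for Banach space valued functions, *J. Operator Theory* 72 (2014), 193–218; arXiv:1210.6236.

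[HLP] T. P. Hytönen, M. T. Lacey and C. Pérez, Sharp weighted bounds for the $q$-variation of singular integrals, *Bull. Lond. Math. Soc.* 45 (2013), 529–540.

[La] M. T. Lacey, An elementary proof of the $A_2$ bound, *Israel J. Math.* 217 (2017), 181–195.

[L1] A. K. Lerner, A pointwise estimate for the local sharp maximal function with applications to singular integrals, *Bull. Lond. Math. Soc.* 42 (2010), 843–856.

[L2] A. K. Lerner, A simple proof of the $A_2$ conjecture, *Int. Math. Res. Not.* (2013), no. 14, 3159–3170.

[L3] A. K. Lerner, On pointwise estimates involving sparse operators, *New York J. Math.* 22 (2016), 341–349.

[L4] A. K. Lerner, The one-sided $A_2$ theorem via sparse domination, arXiv:2612.03762.

[LLO] A. K. Lerner, E. Lorist and S. Ombrosi, Operator-free sparse domination, *Forum Math. Sigma* 10 (2022), e15; arXiv:2106.16202.

[LN] A. K. Lerner and F. Nazarov, Intuitive dyadic calculus: the basics, *Expo. Math.* 37 (2019), 225–265; arXiv:1508.05639.

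[LO] A. K. Lerner and S. Ombrosi, Some remarks on the pointwise sparse domination, *J. Geom. Anal.* 30 (2020), 1011–1027; arXiv:1901.00195.

[Lo] E. Lorist, On pointwise $\ell^r$-sparse domination in a space of homogeneous type, *J. Geom. Anal.* 31 (2021), 9366–9405; arXiv:1907.00690.

[M] K. Moen, Sharp weighted bounds without testing or extrapolation, *Arch. Math.* 99 (2012), 457–466.
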